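# Faithful cohomology of modular Lie algebras and a degree-two criterion for solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldvoss, Siciliano and Weigel proved that a finite-dimensional Lie algebra $L$ of characteristic $p>0$ is solvable if and only if $H^1(L/\mathrm{Ann}_L S,S)=0$ for all irreducible modules $S$. We determine exactly which Lie algebras have a faithful irreducible module with non-zero $H^1$, and which have one with non-zero $H^2$. Each of these degrees detects the whole solvable radical, with one exception: in degree two, the forms of $\mathfrak{psl}_3$ in characteristic $3$. We also find, for every $L$, the least and the greatest degree in which a faithful irreducible module has cohomology. The results hold over every field of positive characteristic and do not use the classification of simple Lie algebras.

## 1. Introduction

Throughout, $F$ is a field of characteristic $p>0$ with algebraic closure $k$, and $L_k=L\otimes_Fk$. Lie algebras and modules are finite-dimensional unless stated otherwise. Simple Lie algebras are non-abelian. We write $\mathrm{Rad}\,L$ for the solvable radical and call $L$ semisimple if $\mathrm{Rad}\,L=0$.

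### Known results

- Barnes [Ba] proved that if $L$ is solvable, then $H^n(L/\mathrm{Ann}_LS,S)=0$ for all $n\ge1$ and all irreducible $S$.
- Dzhumadil'daev [Dz] and Farnsteiner–Strade [FS], extending a theorem of Seligman, proved that for each $0\le n\le\dim L$ some irreducible $S$ has $H^n(L,S)\neq0$. This gives no control of $\mathrm{Ann}_LS$, and $S$ may be trivial.
- Feldvoss, Siciliano and Weigel [FSW1, Theorems 4.2 and 4.3] proved the converse of Barnes' theorem for $n=1$: a non-solvable $L$ has at least one irreducible module with $H^1(L/\mathrm{Ann}_LS,S)\ne0$. This is the analogue of Stammbach's theorem for finite groups [St]. Restricted versions, also in degree one, are in [FSW1, FSW2].

To my knowledge, the last result is the strongest converse of Barnes' theorem in the literature, and none was known in any degree $n\geq 2$.

### New results

Call an ideal $I$ of $L$ an **$n$-kernel** if $I=\mathrm{Ann}_LS$ for an irreducible module $S$ with $H^n(L/I,S)\ne0$. Let $R_n(L)$ be the intersection of all $n$-kernels, with $R_n(L)=L$ if there are none. The theorem of [FSW1] says that $R_1(L)\neq L$ when $L$ is not solvable.

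Say that $L$ is **of type $\mathfrak{psl}_3$** if $p=3$ and $L_k$ is isomorphic to the $7$-dimensional simple algebra $\mathfrak{psl}_3(k)$. For a semisimple Lie algebra, let $r$ be the number of its minimal ideals and $c$ the codimension of their sum.

**Theorem A.** *Let $L$ be a Lie algebra over $F$.*

1. *$H^2(L/\mathrm{Ann}_LS,S)=0$ for every irreducible $S$ if and only if $L$ is solvable or $L/\mathrm{Rad}\,L$ is of type $\mathfrak{psl}_3$.*
2. *$R_1(L)=\mathrm{Rad}\,L$ always, and $R_2(L)=\mathrm{Rad}\,L$ unless $L/\mathrm{Rad}\,L$ is of type $\mathfrak{psl}_3$. Moreover $R_n(L)=\mathrm{Rad}\,L$ for all $1\le n\le r+c$, where $r,c$ refer to $L/\mathrm{Rad}\,L$.*
3. *Fix a chief series of $L$. Taking centralizers is a bijection from its non-abelian factors to the $1$-kernels of $L$.*

Theorem A follows from a description of the algebras that have faithful irreducible modules with cohomology. Put
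$$\Sigma(L)=\{n: H^n(L,S)\neq0\text{ for some faithful irreducible }S\},$$
$$N(L)=\{n: H^n(L,S)\neq0\text{ for some non-trivial irreducible }S\}.$$
Thus $I$ is an $n$-kernel exactly when $n\in\Sigma(L/I)$.

**Theorem B.** *If $L$ is not semisimple, then $\Sigma(L)=\emptyset$. If $L\ne0$ is semisimple with minimal ideals $A_1,\dots,A_r$, then:*

1. *$\Sigma(L)=N(A_1)+\dots+N(A_r)+\{0,1,\dots,c\}$.*
2. *$\min\Sigma(L)=r$ and $\max\Sigma(L)=\dim L-r$. In particular, $1\in\Sigma(L)$ if and only if $r=1$.*
3. *$2\in\Sigma(L)$ if and only if $r\le2$ and $L$ is not of type $\mathfrak{psl}_3$.*

The main step is the following case of B(3).

**Theorem C.** *A simple Lie algebra $L$ over $F$ has a non-split extension by a non-trivial irreducible module, that is, $2\in N(L)$, if and only if $L$ is not of type $\mathfrak{psl}_3$.*

The degree-one analogue of Theorem C is immediate from Seligman's theorem, because $H^1(L,F)=0$. That argument fails in degree two, since many simple modular Lie algebras have $H^2(L,F)\ne0$. Instead we use deformation theory to show that an algebra with $2\notin N(L)$ comes from a simple algebraic group, and then construct cocycles from a grading. We do not determine $N(L)$ in all higher degrees.

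Finally, we answer the question posed in [FSW1, §5] and repeated in [FSW2].

**Theorem D.** *If $L$ is a solvable restricted Lie algebra over $F$, then every irreducible module in the principal block of $u(L)$ is a composition factor of the projective cover of the trivial module.*

## 2. Proof of Theorem B, except part (3)

By the long exact sequence, if $H^n(L,M)\ne0$ then $H^n(L,S)\ne0$ for some composition factor $S$ of $M$. We use this without comment.

The first lemma uses the truncated coinduced modules of [Dz, FS]. Their composition factors were determined in codimension one in [FSW1, Proposition 4.1].

**Lemma 2.1.** *Let $A$ be an ideal of codimension $c$ in $L$, and let $V$ be an $A$-module. There is an $L$-module $M$, filtered as an $A$-module by copies of $V$, such that*
$$H^n(L,M)\cong\bigoplus_{i+j=n}H^i(A,V)\otimes\Lambda^j(F^c)\quad\text{for all }n.$$

*Proof.* Let $e_1,\dots,e_c$ span a complement to $A$. Choose monic $p$-polynomials $f_j$ with $f_j(\mathrm{ad}\,e_j)=0$. Then $z_j=f_j(e_j)$ is central in $U=U(L)$ and acts as zero on $F$.

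Let $\mathcal O$ be the subalgebra generated by $A$ and the $z_j$. By the PBW theorem, $\mathcal O=U(A\oplus Z)$, where $Z$ is abelian with basis $z_1,\dots,z_c$. Also $U$ is a free left $\mathcal O$-module on the monomials $e^a=e_1^{a_1}\cdots e_c^{a_c}$ with $0\le a_j<\deg f_j$.

Let $Z$ act as zero on $V$, and put $M=\mathrm{Hom}_{\mathcal O}(U,V)$ with $(u\phi)(v)=\phi(vu)$. Shapiro's lemma gives $H^n(L,M)=H^n(A\oplus Z,V)$, and the Künneth formula gives the stated isomorphism.

For $x\in A$ we have $e^ax-xe^a\in\sum Ae^b$, the sum being over $b\le a$, $b\ne a$. Hence
$$M_m=\{\phi:\phi(e^a)=0\text{ whenever }a_1+\dots+a_c<m\}$$
is an $A$-submodule, and $M_m/M_{m+1}$ is a direct sum of copies of $V$. ∎

**Lemma 2.2.** *Let $A\ne0$ be perfect. If $0\le n\le\dim A$ and $H^n(A,F)=0$, then $n\in N(A)$. Moreover $\min N(A)=1$ and $\max N(A)=\dim A-1$.*

*Proof.* Lemma 2.1, applied to the zero ideal of $A$, gives a module with $H^n\neq0$. This proves the first claim, and so $1\in N(A)$. Clearly $0\notin N(A)$. A perfect algebra is unimodular, so Poincaré duality [Ha] gives $H^n(A,V)^*\cong H^{\dim A-n}(A,V^*)$. This gives the maximum. ∎

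**Lemma 2.3.** *Let $A$ be an ideal of $L$ and $S$ an irreducible $L$-module with $AS\ne0$. Then $S$ has no trivial composition factor as an $A$-module.*

*Proof.* The invariants $S^A$ form a proper $L$-submodule, so $S^A=0$. Hence the largest $A$-submodule $W$ without trivial composition factors is non-zero. For $y\in L$, the map $W\to S/W$, $w\mapsto yw+W$, is $A$-linear. So $W+yW$ is again an $A$-submodule without trivial factors. Thus $yW\subseteq W$, and $W=S$. ∎

**The non-semisimple case.** Let $I\ne0$ be an abelian ideal and let $S$ be faithful and irreducible. By Lemma 2.3, each $I$-composition factor $V$ of $S$ is non-trivial, so some $x\in I$ acts invertibly on $V$. Then $x$ acts invertibly on the cochain complex of $I$ with values in $V$, and as zero on its cohomology. Hence $H^\bullet(I,S)=0$, and the Hochschild–Serre spectral sequence gives $H^\bullet(L,S)=0$. This is Barnes' argument.

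**Proof of B(1) and B(2).** The minimal ideals $A_j$ are perfect, have zero centre and commute with each other. So their sum $A$ is direct. An $L$-module is faithful if and only if no $A_j$ annihilates it.

Let $n_j\in N(A_j)$ be realized by a non-trivial irreducible module $V_j$. By the Künneth formula, the $A$-module $V=V_1\otimes\dots\otimes V_r$ has cohomology in degree $\sum n_j$. For $0\le m\le c$, the module $M$ of Lemma 2.1 therefore has a composition factor $S$ with $H^{m+\sum n_j}(L,S)\ne0$. All $A_j$-composition factors of $S$ are isomorphic to $V_j$, so $S$ is faithful. This proves the inclusion $\supseteq$.

Conversely, let $S$ be faithful and irreducible with $H^n(L,S)\ne0$. By Hochschild–Serre, $H^i(A,S)\ne0$ for some $i$ with $0\le n-i\le c$. In view of Lemma 2.3, it suffices to prove the following claim: if an $A$-module $M$ has no trivial composition factor over any $A_j$, and $H^i(A,M)\ne0$, then $i\in\sum_j N(A_j)$.

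This is clear for $r=1$. For $r>1$ put $A'=A_2\oplus\dots\oplus A_r$. Then $H^{i-b}(A',H^b(A_1,M))\ne0$ for some $b$, and necessarily $b\in N(A_1)$. As an $A'$-module, $H^b(A_1,M)$ is a subquotient of a direct sum of copies of $M$. Induction on $r$ proves the claim, and hence B(1).

B(2) follows from B(1) and Lemma 2.2. ∎

We will also need to extend scalars.

**Lemma 2.4.** *$N(L)=N(L_k)$.*

*Proof.* Let $V$ be a non-trivial irreducible $L$-module. The annihilators of $V$ and $F$ in $U(L)$ are distinct maximal ideals. So some element kills $V$ and acts as $1$ on $F$. Hence $V\otimes k$ has no trivial composition factor. Cohomology commutes with field extension, so $N(L)\subseteq N(L_k)$.

Conversely, let $W$ be a non-trivial irreducible $L_k$-module with $H^n(L_k,W)\ne0$. Write $W=W'\otimes_Ek$, where $E/F$ is finite and $W'$ is an irreducible $L\otimes E$-module. Then $H^n(L,W')=H^n(L\otimes E,W')\ne0$. If $V$ is an irreducible $L$-submodule of $W'$, then $W'=\sum_{e\in E}eV$. So $W'$ is a direct sum of copies of $V$, and $V$ is non-trivial. Thus $n\in N(L)$. ∎

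## 3. Reduction to algebraic groups

We write $\mathbf{Aut}(\mathfrak l)$ for the automorphism group scheme of a Lie algebra $\mathfrak l$ over $k$. Its Lie algebra is $\mathrm{Der}\,\mathfrak l$. The next lemma is standard deformation theory (compare [NR]).

**Lemma 3.1.** *If $H^2(\mathfrak l,\mathfrak l)=0$, then $\mathbf{Aut}(\mathfrak l)$ is smooth.*

*Proof.* We check the infinitesimal lifting criterion at the identity. Let $R$ be a finite-dimensional commutative local $k$-algebra, and let $J$ be a proper ideal killed by the maximal ideal. Let $g$ be an automorphism of $\mathfrak l\otimes R/J$ that reduces to the identity of $\mathfrak l$. Lift it to an $R$-linear bijection $g'$ of $\mathfrak l\otimes R$. Then
$$g'^{-1}[g'x,g'y]=[x,y]+\omega(x,y),\qquad \omega\in C^2(\mathfrak l,\mathfrak l)\otimes J.$$
The Jacobi identity for this bracket says that $\omega$ is a cocycle. So $\omega(x,y)=[\eta x,y]+[x,\eta y]-\eta[x,y]$ for some $\eta\in\mathrm{End}(\mathfrak l)\otimes J$. Then $g'(1-\eta)$ is an automorphism lifting $g$. ∎

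**Lemma 3.2.** *Let $\mathfrak s$ be a simple Lie algebra over $k$ with $\mathbf{Aut}(\mathfrak s)$ smooth. Let $G$ be its identity component, and identify $\mathfrak s$ with the ideal $\mathrm{ad}\,\mathfrak s$ of $\mathfrak g=\mathrm{Lie}\,G=\mathrm{Der}\,\mathfrak s$. Then:*

1. *$G$ is a simple algebraic group of adjoint type.*
2. *$\mathfrak s$ is an irreducible self-dual $G$-module, and the Lie algebra $\mathfrak s$ is defined over $\mathbb F_p$.*
3. *$H^2(\mathfrak s,k)$ embeds in $\mathfrak g/\mathfrak s$ as a $G$-module.*

*Proof.* (1) A $G$-submodule of $\mathfrak s$ is $\mathfrak g$-stable, hence an ideal. So $\mathfrak s$ is a faithful irreducible $G$-module, and $G$ is reductive. The scheme-theoretic centre of $G$ acts trivially on $\mathfrak g\supseteq\mathfrak s$, so it is trivial. Thus $G$ is a direct product of simple adjoint groups.

A non-zero ideal $I$ of $\mathfrak g$ satisfies $0\ne[I,\mathfrak s]\subseteq I\cap\mathfrak s$, so it contains $\mathfrak s$. Hence there is only one factor.

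(2) The highest weight $\lambda$ of $\mathfrak s\subseteq\mathfrak g$ is a dominant root. There is only one dominant root of each length, so $-w_0\lambda=\lambda$ and $\mathfrak s^*\cong\mathfrak s$. Also $\mathfrak s$ is the ideal of $\mathfrak g$ generated by the root space of $\lambda$. It is therefore defined over $\mathbb F_p$ for the split $\mathbb F_p$-form of $G$.

(3) A $2$-cocycle $\omega$ gives a $1$-cocycle $x\mapsto\omega(x,\cdot)$ with values in $\mathfrak s^*$. If this is the coboundary of $\xi\in\mathfrak s^*$, then $\omega(x,y)=-\xi([x,y])$ is a coboundary. So we have $G$-equivariant maps
$$H^2(\mathfrak s,k)\hookrightarrow H^1(\mathfrak s,\mathfrak s^*)\cong H^1(\mathfrak s,\mathfrak s)=\mathfrak g/\mathfrak s.\qquad∎$$

**Proposition 3.3.** *If $L$ is simple over $F$ and $2\notin N(L)$, then $L_k$ is simple and $\mathbf{Aut}(L_k)$ is smooth.*

*Proof.* Put $\mathfrak l=L_k$. The adjoint module of $L$ is non-trivial and irreducible, so $H^2(L,L)=0$. Hence $H^2(\mathfrak l,\mathfrak l)=0$, and $\mathbf{Aut}(\mathfrak l)$ is smooth by Lemma 3.1.

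Let $K$ be the centroid of $L$. It is a finite field extension of $F$, and $L\otimes_KK'$ is simple for every field extension $K'/K$ [Jac, Ch. X, §1]. It remains to show that $K=F$. Put $B=K\otimes_Fk$, so that $\mathfrak l=L\otimes_KB$.

*Step 1: $B$ is local.* Otherwise $\mathfrak l=\mathfrak l_1\oplus\mathfrak l_2$ with non-zero perfect ideals $\mathfrak l_i$. By Lemma 2.2 there are non-trivial irreducible modules $V_i$ with $H^1(\mathfrak l_i,V_i)\ne0$. Then $V_1\otimes V_2$ has no trivial composition factor and has non-zero $H^2$. This contradicts Lemma 2.4.

So $K/F$ is purely inseparable, and we regard $K$ as a subfield of $k$. Let $\mathfrak m$ be the maximal ideal of $B$. The ideal $\mathfrak m\mathfrak l$ is nilpotent, and $\mathfrak s=\mathfrak l/\mathfrak m\mathfrak l=L\otimes_Kk$ is simple. Thus $\mathfrak m\mathfrak l=\mathrm{Rad}\,\mathfrak l$ is stable under all $k$-points of $\mathbf{Aut}(\mathfrak l)$. By smoothness it is stable under the group scheme. In particular,
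$$\text{every $k$-linear derivation of $\mathfrak l$ preserves }\mathfrak m\mathfrak l.\tag{3.1}$$

*Step 2: $\mathbf{Aut}(\mathfrak s)$ is smooth.* We have a homomorphism $\mathbf{Aut}(\mathfrak l)\to\mathbf{Aut}(\mathfrak s)$. Its differential is surjective, because $\mathrm{Der}_k\mathfrak s=\mathrm{Der}_K(L)\otimes_Kk$ and every element of $\mathrm{Der}_K(L)$ extends to $\mathfrak l$. The source is reduced, so the homomorphism factors through the smooth subgroup $\mathbf{Aut}(\mathfrak s)_{\rm red}$. That subgroup therefore has the same Lie algebra as $\mathbf{Aut}(\mathfrak s)$, which proves smoothness.

*Step 3: $K=F$.* By Lemma 3.2, $\mathfrak s\cong\mathfrak s'\otimes_{\mathbb F_p}k$ for a Lie algebra $\mathfrak s'$ over $\mathbb F_p$. The $K$-scheme of isomorphisms $\mathfrak s'\otimes K\to L$ becomes isomorphic to $\mathbf{Aut}(\mathfrak s)$ over $k$. So it is smooth and has a point over $k=B/\mathfrak m$. Since $\mathfrak m$ is nilpotent, this point lifts to $B$. Hence $\mathfrak l\cong\mathfrak s'\otimes_{\mathbb F_p}B$ as Lie algebras over $B$.

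Suppose $K\ne F$. Then there are an $F$-derivation $D$ of $K$ and $a\in K$ with $Da=1$. The $k$-derivation $D\otimes1$ of $B$ sends $a\otimes1-1\otimes a\in\mathfrak m$ to $1$. The induced derivation of $\mathfrak s'\otimes B$ contradicts (3.1). ∎

## 4. Cocycles from gradings

In the next two lemmas, $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$ is a $\mathbb Z$-graded Lie algebra over $k$, and $\mathfrak p=\mathfrak s_0\oplus\mathfrak s_1$. The cochains and the cohomology of a graded module are graded, and a subscript denotes this degree. The construction is modelled on Kostant's cohomology classes for parabolic subalgebras.

**Lemma 4.1.** *Let $S=\bigoplus_{i\le0}S_i$ be a graded $\mathfrak s$-module with $S^{\mathfrak s_1}=S_0$. Then $\mathrm{Hom}_{\mathfrak s_0}(\Lambda^2\mathfrak s_{-1},S_0)$ embeds in $H^2(\mathfrak s,S)_2$.*

*Proof.* Extend $f\in\mathrm{Hom}_{\mathfrak s_0}(\Lambda^2\mathfrak s_{-1},S_0)$ to a cochain on $\mathfrak s$ that vanishes when an argument lies in $\mathfrak p$. It has degree $2$.

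Write $\partial$ for the differential, $\iota_x$ for contraction, and $\theta_x=\partial\iota_x+\iota_x\partial$ for the action of $x$ on cochains. For $x\in\mathfrak p$ we have $\iota_xf=0$ and $\theta_xf=0$. The second equation holds for $x\in\mathfrak s_0$ by assumption. It holds for $x\in\mathfrak s_1$ because $xS_0=0$ and $[x,\mathfrak s]\subseteq\mathfrak p$.

It follows that $\iota_x\partial f=0$ and $\theta_x\partial f=0$ for $x\in\mathfrak p$. So $\partial f$ is determined by the values $v=\partial f(y_1,y_2,y_3)$ with $y_i\in\mathfrak s_{-1}$, and these lie in $S_{-1}$. For $x\in\mathfrak s_1$ we have $[x,y_i]\in\mathfrak p$, so $\theta_x\partial f=0$ gives $xv=0$. Hence $v\in S_0\cap S_{-1}=0$, and $f$ is a cocycle.

There are no non-zero $1$-cochains of degree $2$. So $f$ is a coboundary only if $f=0$. ∎

**Lemma 4.2.** *Every irreducible $\mathfrak s_0$-module $W$ is the component $S_0$ of a finite-dimensional irreducible graded $\mathfrak s$-module $S=\bigoplus_{i\le0}S_i$ with $S^{\mathfrak s_1}=S_0$.*

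*Proof.* Let $\mathfrak s_1$ act as zero on $W$. Grade the possibly infinite-dimensional module $U(\mathfrak s)\otimes_{U(\mathfrak p)}W$ with $W$ in degree $0$. Let $S$ be its quotient by the sum of all graded submodules lying in negative degrees. Then $S_0=W$, $S=U(\mathfrak s_{-1})W$, and $S$ has no non-zero graded submodule lying in negative degrees.

A homogeneous vector of negative degree killed by $\mathfrak s_1$ generates a submodule lying in negative degrees. So $S^{\mathfrak s_1}=S_0$.

For $y\in\mathfrak s_{-1}$ we have $(\mathrm{ad}\,y)^3=0$, so $y^{p^2}$ is central in $U(\mathfrak s)$. Then $y^{p^2}S$ is a graded submodule in negative degrees, hence zero. Since $\mathfrak s_{-1}$ is abelian, $S$ is finite-dimensional.

Finally, $\mathfrak s_1$ raises degrees, so any non-zero submodule meets $S^{\mathfrak s_1}=W$. It therefore contains $W$ and equals $S$. ∎

**Proof of Theorem C, "if" part.** Let $L$ be simple with $2\notin N(L)$. We show that $L$ is of type $\mathfrak{psl}_3$.

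By Proposition 3.3 and Lemma 2.4, $\mathfrak s=L_k$ satisfies the hypothesis of Lemma 3.2, and $2\notin N(\mathfrak s)$. Let $G$ and $\mathfrak g$ be as in that lemma.

A cocharacter of $G$ grades $\mathfrak g$ and $\mathfrak s$. Suppose that $\mathfrak s$ lies in degrees $-1,0,1$. By Lemmas 4.1 and 4.2, a non-trivial irreducible $\mathfrak s_0$-quotient of $\Lambda^2\mathfrak s_{-1}$ would give $2\in N(\mathfrak s)$. So the head (largest semisimple quotient) of $\Lambda^2\mathfrak s_{-1}$ is a trivial module. Lemma 4.1 with $S=k$ and Lemma 3.2(3) now give
$$\dim\mathrm{head}(\Lambda^2\mathfrak s_{-1})=\dim\mathrm{Hom}_{\mathfrak s_0}(\Lambda^2\mathfrak s_{-1},k)\le\dim H^2(\mathfrak s,k)_2\le\dim\mathfrak g_2,\tag{4.1}$$
where $\mathfrak g_2$ is the degree-two component of $\mathfrak g$.

*Case 1: $G$ is not of type $E_8$, $F_4$ or $G_2$.* Some simple root has coefficient $1$ in the highest root. Since $G$ is adjoint, the corresponding fundamental coweight is a cocharacter. It puts $\mathfrak g$ in degrees $-1,0,1$. By (4.1), $\Lambda^2\mathfrak s_{-1}=0$.

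The $G$-module $\mathfrak s$ is faithful and self-dual, so $\dim\mathfrak s_{-1}=\dim\mathfrak s_1=1$. The subspace $\mathfrak s_{-1}+[\mathfrak s_{-1},\mathfrak s_1]+\mathfrak s_1$ is a non-zero ideal, so $\dim\mathfrak s=3$. Then $2\in N(\mathfrak s)$ by Lemma 2.2, a contradiction.

*Case 2: $G$ is of type $E_8$, $F_4$ or $G_2$.* By Lemma 2.2, $H^2(\mathfrak s,k)\ne0$. So $\mathfrak s\ne\mathfrak g$ by Lemma 3.2(3). We use the known structure of the adjoint module for these three types [Hi, Hog]:

> The $G$-module $\mathfrak g$ is irreducible, except for $F_4$ with $p=2$ and $G_2$ with $p=3$. In these two cases its unique proper non-zero submodule is the ideal generated by the short root vectors, and the non-zero weights of this ideal are the short roots. For $G_2$ with $p=3$, this ideal is isomorphic to $\mathfrak{psl}_3(k)$.

It remains to exclude $F_4$ with $p=2$. In the usual coordinates the highest root is $\epsilon_1+\epsilon_2$, and the short roots are $\pm\epsilon_i$ and $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$. Grade by the coroot of the highest root. Then $\dim\mathfrak g_2=1$, and $\mathfrak s$ lies in degrees $-1,0,1$. The space $V=\mathfrak s_{-1}$ has dimension $6$, with weights
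$$-\epsilon_1,\quad-\epsilon_2,\quad\tfrac12(-\epsilon_1-\epsilon_2\pm\epsilon_3\pm\epsilon_4).$$
By (4.1), the head of $\Lambda^2V$ is one-dimensional and trivial. So $\Lambda^2V$ is an indecomposable $\mathfrak s_0$-module, and $V$ has a non-zero invariant alternating form $\omega$.

The $\mathfrak s_0$-module $V$ is irreducible. Indeed, by PBW the ideal of $\mathfrak s$ generated by a submodule $V'\subseteq V$ is $U(\mathfrak s_1)V'$, whose component of degree $-1$ is $V'$. Hence $\omega$ is non-degenerate.

Take a symplectic basis $u_i,v_i$ $(1\le i\le3)$ and put $\pi=\sum u_i\wedge v_i$. This element is invariant, since it corresponds to $\omega$ under the isomorphism $\Lambda^2V\cong(\Lambda^2V)^*$ induced by $\omega$. As $\omega(\pi)=3\ne0$ in $k$, we get $\Lambda^2V=k\pi\oplus\ker\omega$. This contradicts indecomposability. ∎

## 5. The exception

**Proof of Theorem C, "only if" part.** By Lemma 2.4 it suffices to show that $2\notin N(\mathfrak s)$ for $\mathfrak s=\mathfrak{psl}_3(k)$ and $p=3$.

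Suppose that $S$ is non-trivial and irreducible with $H^2(\mathfrak s,S)\ne0$. The central elements $x^3-x^{[3]}$ of $U(\mathfrak s)$ must act by the same scalars on $S$ and on $k$. So $S$ is restricted. As an $\mathfrak{sl}_3$-module it is therefore the irreducible module of some highest weight $(a,b)$ with $0\le a,b\le2$ [Jan, II.3.15]. The identity matrix acts as $a-b$, so $a=b$.

For $a=b=2$, $S$ is the Steinberg module. It is injective over $u(\mathfrak{sl}_3)$ [Jan, II.10.2], hence over the quotient $u(\mathfrak s)$. So its restricted cohomology $H^i_*$ vanishes for $i>0$. Hochschild's exact sequence [Hoc, p. 575] reads
$$H^1_*(\mathfrak s,S)\to H^1(\mathfrak s,S)\to\mathrm{Hom}^{(p)}(\mathfrak s,S^{\mathfrak s})\to H^2_*(\mathfrak s,S)\to H^2(\mathfrak s,S)\to\mathrm{Hom}^{(p)}(\mathfrak s,H^1(\mathfrak s,S)),$$
where $\mathrm{Hom}^{(p)}$ denotes $p$-semilinear maps. It gives $H^1(\mathfrak s,S)=0$ and then $H^2(\mathfrak s,S)=0$.

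For $a=b=1$, $S$ is the adjoint module. So it remains to show $H^2(\mathfrak s,\mathfrak s)=0$. This rigidity is known (see [KC, BGL]), but we include a direct proof.

With indices modulo $3$, let $x_i$, $y_i$, $h$ be the images of $E_{i,i+1}$, $E_{i+1,i}$, $E_{11}-E_{22}$. They form a basis of $\mathfrak s$, and
$$[h,x_i]=-x_i,\quad[h,y_i]=y_i,\quad[x_i,y_j]=\delta_{ij}h,\quad[x_i,x_{i+1}]=y_{i+2},\quad[y_i,y_{i+1}]=-x_{i+2}.$$
Under the diagonal torus of $PGL_3$, the vectors $x_i,y_i,h$ have weights $\alpha_i,-\alpha_i,0$, where $\alpha_1+\alpha_2+\alpha_3=0$.

On cochains of weight $\sum n_i\alpha_i$, the element $h$ acts as $-\sum n_i$. So cohomology occurs only when $3\mid\sum n_i$. The weights of $\Lambda^2\mathfrak s^*\otimes\mathfrak s$ with this property are $0$ and the six weights $\alpha_i-\alpha_j$, $i\ne j$. The latter are permuted transitively by the automorphisms given by the cyclic shift of indices and by $X\mapsto-X^{T}$. So two weights have to be checked.

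*Weight $\alpha_1-\alpha_2$.* Up to antisymmetry, a cochain $\omega$ of this weight can be non-zero only on five pairs of basis vectors:
$$\omega(x_2,y_1)=t_1h,\quad\omega(h,x_2)=t_2x_1,\quad\omega(y_3,y_1)=t_3x_1,\quad\omega(h,y_1)=t_4y_2,\quad\omega(x_2,x_3)=t_5y_2.$$
The cocycle identity is $\sum_{\rm cyc}\big([\omega(u,v),w]+\omega([u,v],w)\big)=0$. On the triples $(x_2,y_1,x_3)$, $(x_2,y_1,y_3)$, $(x_3,y_3,x_2)$, $(x_3,y_3,y_1)$ it gives, respectively,
$$t_5=-t_1,\qquad t_3=t_1,\qquad t_2=t_3+t_5,\qquad t_4=t_3+t_5.$$
So a cocycle is determined by $t_1$. The linear map sending $x_2$ to $x_1$ and the other basis vectors to $0$ has a coboundary with $t_1=1$. Hence every cocycle of this weight is a coboundary.

*Weight $0$.* A cocycle $\omega$ defines a Lie bracket $[\ ,\ ]+\tau\omega$ over $k[\tau]/(\tau^2)$. It has the form
$$[h,x_i]=a_ix_i,\quad[h,y_i]=a_i'y_i,\quad[x_i,y_j]=\delta_{ij}b_ih,$$
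$$[x_i,x_{i+1}]=c_{i+2}y_{i+2},\quad[y_i,y_{i+1}]=-d_{i+2}x_{i+2},$$
where all coefficients are units. Rescaling basis vectors by elements of $1+k\tau$ changes $\omega$ by a coboundary. Rescale the $y_i$ so that all $c_i=1$.

The Jacobi identity on $(h,x_i,y_i)$ gives $a_i'=-a_i$. For $\{i,j,l\}=\{1,2,3\}$, the Jacobi identities on $(x_i,y_i,x_j)$ and $(x_i,y_i,y_j)$ give
$$b_ia_j=-d_j,\qquad b_ia_j=-d_l.$$
So $d_i=d$, $a_i=a$ and $b_i=b$ are independent of $i$, and $ab=-d$. Rescale $h$ so that $a=-1$. Then $b=d$. Multiplying $x_1,y_2,y_3$ by $b^{-1}$ now restores the original table. Hence $\omega$ is a coboundary. ∎

## 6. Proofs of Theorem B(3) and Theorem A

**Proof of B(3).** By B(2), $2\in\Sigma(L)$ if $r=2$, and $2\notin\Sigma(L)$ if $r>2$. If $r=1$ and $c\ge1$, then $2\in\Sigma(L)$ by B(1) and Lemma 2.2. In these cases $L$ is not simple, so it is not of type $\mathfrak{psl}_3$. If $r=1$ and $c=0$, then $L$ is simple, $\Sigma(L)=N(L)$, and Theorem C applies. ∎

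**Proof of A(1) and A(2).** By Theorem B, every $n$-kernel contains $\mathrm{Rad}\,L$. If $L$ is solvable, there are no $n$-kernels for $n\ge1$, and the claims hold. So we may assume that $L\ne0$ is semisimple, with minimal ideals $A_1,\dots,A_r$.

If $r\le n\le r+c$, then $n\in\Sigma(L)$ by B(1) and Lemma 2.2. So $0$ is an $n$-kernel.

Let $1\le n\le r$. For an $n$-element set $J\subseteq\{1,\dots,r\}$, let $C_J$ be the centralizer of $A_J=\bigoplus_{j\in J}A_j$. Since $C_J\cap A_J=0$, the ideal $A_J$ embeds in $L/C_J$ and has zero centralizer there. Hence $L/C_J$ is semisimple with exactly $n$ minimal ideals, and $C_J$ is an $n$-kernel by B(2). The intersection of all the $C_J$ contains no minimal ideal of $L$, so it is zero.

Thus $R_n(L)=0$ for $1\le n\le r+c$. This covers $n=1$, and it covers $n=2$ unless $L$ is simple. For simple $L$ the only possible $2$-kernel is $0$. By Theorem C it is one exactly when $L$ is not of type $\mathfrak{psl}_3$. This proves A(1) and A(2). ∎

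**Proof of A(3).** By Theorem B, $I$ is a $1$-kernel if and only if $L/I$ has a unique minimal ideal and that ideal is non-abelian. Let $0=L_0\subset\dots\subset L_m=L$ be the chief series, and put $C_j=\{x:[x,L_j]\subseteq L_{j-1}\}$.

If $L_j/L_{j-1}$ is non-abelian, then $C_j\cap L_j=L_{j-1}$. So this factor embeds in $L/C_j$ as a minimal ideal with zero centralizer, and $C_j$ is a $1$-kernel. The index $j$ is recovered from $C_j$ as the least index with $L_j\not\subseteq C_j$.

Conversely, let $I$ be a $1$-kernel, and let $j$ be least with $L_j\not\subseteq I$. Then $I\cap L_j=L_{j-1}$, so $L_j/L_{j-1}$ maps isomorphically onto the unique minimal ideal of $L/I$. That ideal is non-abelian and has zero centralizer. Hence $I=C_j$. ∎

## 7. Proof of Theorem D

Let $P$ be the projective cover of the trivial $u(L)$-module, and let $S$ be irreducible in the principal block.

First assume $F=k$, and let $T$ be a maximal torus of $L$. Since $L$ is solvable, $P\cong u(L)\otimes_{u(T)}k$ by [FSW3, Corollary 2.3]. Let $Q$ be the injective hull of $S$. It is projective, because $u(L)$ is a Frobenius algebra. The multiplicity of $S$ in $P$ is
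$$\dim\mathrm{Hom}_L(P,Q)=\dim Q^T.$$

Let $\Gamma\subseteq T^*$ be the finite additive group generated by the roots of $L$. Every restricted module decomposes according to the cosets of $\Gamma$ that contain its weights. Hence the weights of $Q$, which lies in the principal block, belong to $\Gamma$. To prove $Q^T\neq 0$, it therefore suffices to show that the set of weights of $Q$ is stable under adding a root $\alpha\ne0$.

Take $0\ne x\in L_\alpha$. The subalgebra $k[x]\subseteq u(L)$ is the restricted enveloping algebra of the $p$-subalgebra generated by $x$. By PBW, $u(L)$ is free over it, and $k[x]\cong k[X]/(f)$ for a $p$-polynomial $f$. The elements $x^{[p]^i}$ with $i\ge1$ centralize $T$, while $x$ does not. So $f$ has no linear term, and all its roots have multiplicity at least $p$. Consequently $x^{p-1}$ is non-zero on every non-zero projective $k[x]$-module.

If $\lambda$ is a weight of $Q$, then $\bigoplus_{i\in\mathbb F_p}Q_{\lambda+i\alpha}$ is a non-zero $k[x]$-summand of $Q$, hence projective over $k[x]$. So it contains a weight vector $v$ with $x^{p-1}v\ne0$. The vectors $v,xv,\dots,x^{p-1}v$ show that every $\lambda+i\alpha$ is a weight of $Q$. This proves the theorem over $k$.

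Now let $F$ be arbitrary. The centre of the principal block is local with residue field $F$, so it stays local over $k$. Thus the composition factors of $S\otimes k$ lie in the principal block of $u(L_k)$. The module $P\otimes k$ has the projective cover of $k$ as a summand, so these factors occur in $P\otimes k$. Non-isomorphic irreducible $u(L)$-modules have comaximal annihilators, so they share no composition factor after extension of scalars. Hence $S$ occurs in $P$. ∎
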